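\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}
\newlist{items}{enumerate}{1}
\setlist[items]{label=(\thethm.\arabic*),font=\upshape,leftmargin=3.5em,itemsep=3pt}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
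\newcommand{\cI}{\mathcal I}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[KSB stability in codimension $\geq 3$: a short proof]
{A short proof that KSB stability is automatic in codimension $\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The moduli theory of varieties of general type rests on the notion of stability introduced by Koll\'ar and Shepherd-Barron \cite{KSB88}. Throughout, schemes are Noetherian and defined over $\Q$. A flat morphism $g\colon X\to B$ of finite type is \emph{locally KSB stable} if
\begin{itemize}
\item its fibers are semi-log-canonical (slc), and
\item all the sheaves $\omega^{[m]}_{X/B}$, $m\in\Z$, are flat over $B$ and compatible with base change.
\end{itemize}
The families of the moduli problem are, in addition, projective with ample $\omega_{X/B}$ \cite[Sec.~6.2]{Kol23}.

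Koll\'ar and Kov\'acs \cite{KK23} proved that the second condition only has to be checked in codimension $\leq2$. This note gives a shorter proof. Without a boundary, their result reads as follows.

\begin{thm}[{\cite[Thm.~1.1]{KK23}}]\label{simple}
Suppose that $g\colon X\to B$ is flat and of finite type, with slc fibers. If $g$ is locally KSB stable away from a closed subset that has codimension $\geq3$ in each fiber, then it is locally KSB stable everywhere.
\end{thm}

Two cases were known before \cite{KK23}: that of Cohen--Macaulay fibers \cite[10.73]{Kol23}, and that of a reduced base \cite{Kol13a}. The main theorem of \cite{KK23} goes further. It allows a boundary with standard coefficients, and the flatness of $g$ becomes part of the conclusion. We prove it in this generality.

\begin{thm}[{\cite[Thm.~1.2]{KK23}}]\label{main}
Consider a finite type morphism $g\colon X\to B$ whose fibers have pure dimension $n$, relative Mumford divisors $D_i$ on $X$, and an open subset $U\subset X$ with complement $Z$. Put $\Delta=\sum a_iD_i$ and
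\[
F_m:=\omega_{X/B}^{[m]}\bigl(\textstyle\sum_i\fl{ma_i}D_i\bigr)\qquad(m\in\Z).
\]
Suppose that
\begin{items}
\item\label{h:coef} each $a_i$ is either $1$ or $1-\frac1c$ for some integer $c\geq2$,
\item\label{h:codim} $Z$ has codimension $\geq3$ in every fiber,
\item\label{h:U} $U$ is flat over $B$, with slc fibers $(U_b,\Delta|_{U_b})$,
\item\label{h:F} every $F_m|_U$ is flat over $B$ and compatible with base change,
\item\label{h:depth} $\cO_X$ has depth $\geq2$ at every point of $Z$, and
\item\label{h:lc} every $(\bar X_b,\bar\Theta_b+\bar\Delta_b)$ is log canonical, where $\bar X_b$ is the normalization of the fiber $X_b$ and $\bar\Theta_b$ is the conductor.
\end{items}
Then
\begin{items}[resume]
\item\label{c:flat} $X$ is flat over $B$,
\item\label{c:slc} every $(X_b,\Delta_b)$ is slc, and
\item\label{c:F} every $F_m$ is flat over $B$ and compatible with base change.
\end{items}
\end{thm}

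Theorem~\ref{simple} follows by taking $\Delta=0$, since a flat morphism with $S_2$ fibers has locally constant relative dimension and satisfies \ref{h:depth}.

\begin{rems}\
\begin{items}
\item\label{r:def} Call an open set \emph{big} if its complement has codimension $\geq2$ in every fiber. A relative Mumford divisor $D_i$ is an effective relative Cartier divisor on a big open set, and each $X_b$ is smooth at the generic points of $D_i\cap X_b$ \cite[4.68]{Kol23}. The $D_i$ need not be distinct, and their fibers need not be reduced.

Choose a big open set $\iota\colon X^\circ\hookrightarrow X$, contained in $U$, on which the fibers are Gorenstein and the $D_i$ are relative Cartier divisors. By definition $F_m=\iota_*M_m$, where $M_m$ is the line bundle
\[
M_m:=\omega_{X^\circ/B}^{\otimes m}\bigl(\textstyle\sum_i\fl{ma_i}D_i\bigr).
\]

\item\label{r:hartogs} Let $F$ be a coherent sheaf, flat over $B$, and $V$ an open set. If each $F_b$ is the push-forward of its restriction to $V_b$, then $F$ is the push-forward of $F|_V$, and the same holds after base change. Indeed, being such a push-forward means having depth $\geq2$ at all points outside $V$, and $\depth_xF\geq\depth_xF_b$ \cite[5.10.5, 6.3.1]{EGA4}.

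Thus the choice of $X^\circ$ does not matter. Moreover, for \ref{c:F} it suffices to show that $F_m$ is coherent, flat, and compatible with restriction to the fibers.

\item\label{r:demi} The scheme $\wt X_b:=\Spec_{X_b}(\iota_b)_*\cO_{X_b^\circ}$ is demi-normal, finite over $X_b$, and equal to $X_b$ over $U_b$. As observed in \cite{KK23}, the pair $(\wt X_b,\wt\Delta_b)$ is slc. Indeed, by \cite[5.38]{Kol13b} a demi-normal pair is slc if and only if its normalization, with the conductor added to the boundary, is log canonical and the different on the normalized conductor is invariant under the gluing involution. The first condition is \ref{h:lc}. The second concerns only points of codimension $2$, so it follows from \ref{h:U}.
\end{items}
\end{rems}

\begin{say}[Sketch of the proof]
\'Etale locally, $X$ is finite over a smooth $B$-scheme $\Spec P$, and duality writes $F_m$ in the form $\Hom_P(G,P)$. For such a module, flatness and base change follow formally once linear forms on the closed fiber of $G$ lift over all Artinian bases (Lemma~\ref{flat}). So there is just one surjectivity to prove.

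The obstructions to lifting lie in the kernel of a map between two $\Ext^1$ modules (Lemma~\ref{lift}), and $\Ext^1$ into a regular ring does not see codimension $3$. Up to a twist, $G$ is a direct summand of the ideal of the reduced boundary on a cyclic cover. The Du~Bois property of that cover then forces the kernel to vanish. The precise statement is the following.
\end{say}

\begin{thm}\label{db}
Let $(A,\m,k)$ be an Artinian local $\Q$-algebra and $P$ a smooth $A$-algebra such that $R:=P/\m P$ is a domain. Let $C\to\wt C$ be a homomorphism of finite $P$-algebras that maps an ideal $J$ into an ideal $\wt J$. Let $G\to\wt G$ be a direct summand of the $P$-linear map $J\to\wt J$. Suppose that
\begin{items}
\item\label{db:1} $\Spec\wt C$ and $\Spec\wt C/\wt J$ are Du~Bois (so, in particular, $\m\wt C=0$), and
\item\label{db:2} at every prime of $P$ of height $\leq2$, the module $G$ is flat over $A$ and $G/\m G\to\wt G$ is an isomorphism.
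\end{items}
Then $\Hom_P(G,P)\to\Hom_P(G,R)$ is surjective.
\end{thm}

\begin{rem}[Relation to earlier work]
The core of \cite{KK23} is a flatness theorem for cohomology sheaves of the relative dualizing complex. It is obtained by extending the theory of liftable local cohomology \cite{KK20} to non-flat morphisms. The reduced boundary is handled by gluing two copies of $X$, Theorem~\ref{main} is reached through three successively more general cases, and the passage from Artinian to arbitrary bases quotes the theory of hulls \cite[9.17]{Kol23}. The finite projection and Theorem~\ref{db} make all of these steps unnecessary.

No result of \cite{KK20,KK23} is used below, but several of their ideas are. The Hodge-theoretic input consists of the same two theorems, \ref{f:inj} and \ref{f:slc}, here used for pairs. The case $G=J=C$ of Theorem~\ref{db} is in substance the Artinian case of \cite[Thm.~1.6]{KK23}, and the factorization through the Du~Bois complex in its proof follows \cite[Sec.~4]{KK23}. The twisted cyclic cover (\ref{cover}), and the way the twist is removed, also come from \cite{KK23}. The induction on length in Lemma~\ref{lift} is dual to the one in \cite{KK20}, which goes back to \cite{DJ74}; related criteria in terms of $\Ext$ appear in \cite{CR21,Yu21}. Lemma~\ref{flat} is a form of Grothendieck's cohomology and base change argument.
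\end{rem}

\section{Duals of modules over local rings}

\begin{lem}\label{flat}
Let $(A,\m,k)\to P$ be a flat local homomorphism of Noetherian local rings and $G$ a finite $P$-module. Suppose that
\[
\Hom_P(G,P/\m^rP)\to\Hom_P(G,P/\m P)
\]
is surjective for every $r\geq1$. Then $\Hom_P(G,P)$ is flat over $A$, and its reduction modulo $\m$ is $\Hom_P(G,P/\m P)$.
\end{lem}

\begin{proof}
Dualizing a presentation of $G$ gives a map $d\colon K^0\to K^1$ of finite free $P$-modules such that $\ker(d\otimes_AA')=\Hom_P(G,P\otimes_AA')$ for every $A$-algebra $A'$. Put $Q=\coker d$ and $A_r=A/\m^r$. Since $d\otimes A_r$ begins a flat resolution of the $A_r$-module $Q\otimes A_r$,
\[
\Tor_1^{A_r}(Q\otimes A_r,k)=\coker\bigl[\ker(d\otimes A_r)\to\ker(d\otimes k)\bigr]=0.
\]
By the local criterion of flatness \cite[22.3]{Mat86}, each $Q\otimes A_r$ is flat over $A_r$, and hence $Q$ is flat over $A$. Thus all terms of the exact sequence
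\[
0\to\Hom_P(G,P)\to K^0\to K^1\to Q\to0
\]
are flat over $A$, and it stays exact modulo $\m$.
\end{proof}

\begin{lem}\label{lift}
Let $(A,\m)$ be a finite local algebra over a field $k$, with residue field $k$. Let $R$ be a domain containing $k$, put $P=R\otimes_kA$, and write $e(-):=\Ext^1_R(-,R)$. Let $G$ be a $P$-module that is flat over $A$ at the generic point of $\Spec P$. If $e(G/\m G)\to e(G)$ is injective, then $\Hom_P(G,P)\to\Hom_P(G,R)$ is surjective.
\end{lem}

\begin{proof}
We claim that for all finite $A$-modules $T'\subset T$ the restriction
\[
\Hom_R(G\otimes_AT,R)\to\Hom_R(G\otimes_AT',R)
\]
is surjective. By induction on length we may assume that $T/T'\simeq k$. The kernel of $G\otimes_AT'\to G\otimes_AT$ is a torsion $R$-module, so every map to $R$ kills it. Hence there is an exact sequence
\[
\Hom_R(G\otimes_AT,R)\to\Hom_R(G\otimes_AT',R)\to e(G/\m G)\to e(G\otimes_AT).
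\]
Since $A\to k$ factors through $T\to k$, the injection $e(G/\m G)\to e(G)$ factors through the last arrow. That arrow is therefore injective, which proves the claim.

For $T^\vee:=\Hom_k(T,k)$, adjunction gives $\Hom_R(G\otimes_AT,R)=\Hom_P(G,R\otimes_kT^\vee)$. Now apply the claim to $k^\vee\subset A^\vee$.
\end{proof}

\section{Du Bois singularities and liftable linear forms}

\begin{say}[The Du~Bois complex]
Let $Y$ be an affine scheme of finite type over a field of characteristic $0$, and $\Sigma\subset Y$ a closed subscheme with ideal $\cI_\Sigma$. Neither has to be reduced. The pair has a Du~Bois complex $\DB_{Y,\Sigma}\in D^b_{\rm coh}(Y)$, with a natural map $\cI_\Sigma\to\DB_{Y,\Sigma}$. One calls $Y$ \emph{Du~Bois} if this map is a quasi-isomorphism for $\Sigma=\emptyset$; such a $Y$ is reduced. We use the following facts.
\begin{items}
\item\label{f:formal} The complex and the map are functorial for finite morphisms of pairs, and the complex depends only on $(Y_{\rm red},\Sigma_{\rm red})$. If $Y$ and $\Sigma$ are both Du~Bois, the map is a quasi-isomorphism. See \cite[Sec.~6.1]{Kol13b} and \cite[Sec.~2.1]{MSS17}.
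\item\label{f:inj} If $\omega_Y^\bullet$ is the dualizing complex, then
$\Ext^i_Y(\DB_{Y,\Sigma},\omega_Y^\bullet)\to\Ext^i_Y(\cI_\Sigma,\omega_Y^\bullet)$
is injective for every $i$. This is \cite[Lem.~3.2]{MSS17}; the reduced case is \cite[Thm.~B]{KS16}.
\item\label{f:slc} If $(W,E)$ is slc and $E$ is a reduced divisor, then $W$ and $E$ are Du~Bois. See \cite{KK10} and \cite[6.32]{Kol13b}, or \cite[Cor.~1.2]{FL22}.
\end{items}
Some of these references work over $\mathbb C$. The general case follows by descending to a finitely generated field, since $\DB$ commutes with field extensions.
\end{say}

\begin{proof}[Proof of Theorem~\ref{db}]
Choose a coefficient field $k\subset A$. As $R$ is smooth over $k$, the surjection $P\to R$ has a $k$-algebra section. The resulting map $R\otimes_kA\to P$ is an isomorphism, because it is one modulo $\m$ and $P$ is flat over $A$. By Lemma~\ref{lift}, it remains to show that $e(G/\m G)\to e(G)$ is injective.

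Let $\Omega$ be the Du~Bois complex of $(\Spec C,\Spec C/J)$, viewed as a complex of $R$-modules. By \ref{f:formal} and \ref{db:1}, the map $J\to\wt J$ factors through $J\to\Omega$. The latter factors through the image of $J$ in $C_{\rm red}$, hence through $J/\m J$. We obtain maps $J\to J/\m J\to\Omega\to\wt J$, and therefore
\[
e(\wt J)\xrightarrow{\ \alpha\ }e(\Omega)\xrightarrow{\ \beta\ }e(J/\m J)\xrightarrow{\ \gamma\ }e(J).
\]
The canonical module of $R$ is invertible, so \ref{f:inj} and duality for the finite map $R\to C$ show that $\gamma\beta$ is injective. Thus $\gamma$ is injective on the image of $\beta\alpha$.

By \ref{db:2}, the kernel and cokernel of $G/\m G\to\wt G$ are supported in codimension $\geq3$. Since $R$ is regular, $\Ext^i_R(-,R)$ vanishes on them for $i\leq2$, and so $e(\wt G)\to e(G/\m G)$ is an isomorphism. Hence the image of $\beta\alpha$ contains the summand $e(G/\m G)$, and $\gamma$ is injective on it.
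\end{proof}

\section{Finite projections and cyclic covers}

In this section we work in the setting of Theorem~\ref{main}. Assumption \ref{h:depth} is used only in the last paragraph. The other assumptions are preserved by base change.

\begin{say}[Projection to a smooth scheme]\label{proj}
Theorem~\ref{main} is \'etale local on $X$. Near any point, $X$ has a quasi-finite map to $\mathbb A^n_B$, which becomes finite after \'etale localization on source and target \cite[Tags 00QE, 02LK]{Stacks}. So we may assume that $B=\Spec A$ and that there is a finite $B$-morphism
\[
\pi\colon X\to S=\Spec P,\qquad\text{with $S$ \'etale over $\mathbb A^n_B$.}
\]
After shrinking $X^\circ$, we have $X^\circ=\pi^{-1}(S^\circ)$ for a big open set $S^\circ\subset S$. Since $X^\circ$ is flat over $B$ with Cohen--Macaulay fibers of pure dimension $n$, the map $X^\circ\to S^\circ$ is flat.

Write $\Gamma(-):=H^0(X^\circ,-)$. For a line bundle $M$ on $X^\circ$, put $M^\dagger:=\omega_{X^\circ/B}\otimes M^{-1}$. As $\omega_{S/B}\simeq\cO_S$, duality for finite flat maps says that $\pi_*M$ and $\pi_*M^\dagger$ are dual vector bundles on $S^\circ$. Let $G$ be any finite $P$-module that extends $\pi_*M^\dagger$. By \ref{r:hartogs}, applied to $\cO_S$, there are natural identifications
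\begin{equation}\label{dual}
\Gamma(M/IM)=\Hom_P(G,P/IP)\qquad\text{for all ideals $I\subset A$.}
\end{equation}
In particular $\Gamma(M)$ is finite over $P$ for every $M$. So the $F_m$ are coherent, and we may take $G=\Gamma(M^\dagger)$ in \eqref{dual}.

Fix a point $s\in S$; we will prove \ref{c:F} over $s$. Localizing $A$ at the image of $s$, we may assume that $(A,\m,k)$ is local. A subscript $k$ denotes the closed fiber, and $R:=P/\m P$. By \ref{r:demi}, there is an $N>0$ such that all $Na_i$ are integers and $N(K_{\wt X_k}+\wt\Delta_k)$ is Cartier. Since $\wt X_k$ is finite over $S$, we may shrink $S$ around $s$ so that this divisor is linearly trivial and $R$ is a domain.
\end{say}

\begin{say}[The cyclic cover]\label{cover}
Assume that $A$ is Artinian. By \ref{h:F}, the sheaf $F_N|_U$ is flat over $A$ and restricts to $\cO_{U_k}$. It is therefore a line bundle, with transition functions in $1+\m\cO_U$. These have unique $N$th roots in $1+\m\cO_U$, which define a line bundle $L$ on $U$ such that
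\[
L/\m L\simeq\cO_{U_k}\qquad\text{and}\qquad L^N\simeq F_N|_U.
\]
On $X^\circ$ set $\cC_j:=M_j\otimes L^{-j}$. Since $\fl{ja}+\fl{la}\leq\fl{(j+l)a}$, the sum $\bigoplus_{j\in\Z}\cC_j$ is a graded algebra. A trivializing section $\sigma$ of $\cC_N$ is a unit in it. With $D:=\sum_{a_i=1}D_i$, define
\[
\cC:=\Bigl(\bigoplus_{j\in\Z}\cC_j\Bigr)\Big/(\sigma-1)=\bigoplus_{j\in\Z/N}\cC_j,
\qquad \cJ:=\cC(-D),
\]
and
\[
C:=\Gamma(\cC),\qquad J:=\Gamma(\cJ),\qquad
\wt C:=\Gamma(\cC/\m\cC),\qquad \wt J:=\Gamma(\cJ/\m\cJ).
\]
By \eqref{dual}, $C$ and $\wt C$ are finite $P$-algebras. As $D$ is a relative Cartier divisor on $X^\circ$, both $J\subset C$ and $\wt J\subset\wt C$ are ideals.
\end{say}

\begin{lem}\label{coverDB}
The schemes $W:=\Spec\wt C$ and $E:=\Spec\wt C/\wt J$ are Du~Bois.
\end{lem}

\begin{proof}
Let $\rho\colon W\to\wt X_k$ be the projection. By \eqref{dual}, $\wt C$ and $\wt J$ are reflexive $R$-modules. Hence $W$ is $S_2$ of pure dimension $n$, and $E$ is a divisor without embedded points, namely the pull-back of $D_k$. We claim that $W$ is demi-normal, $E$ is reduced with no component in the singular locus of $W$, and
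\begin{equation}\label{crepant}
K_W+E=\rho^*(K_{\wt X_k}+\wt\Delta_k).
\end{equation}
All of this can be checked over points $\eta\in X_k^\circ$ of codimension $\leq1$. If $\eta$ lies on no $D_i$ with $a_i<1$, then $\cC_j=\cC_1^{\otimes j}$ near $\eta$. So $\rho$ is \'etale over $\eta$ and the claims are clear.

Otherwise $\cO_\eta:=\cO_{X_k,\eta}$ is a discrete valuation ring; let $z$ be a uniformizer. All $a_i$ are $\geq\frac12$, and $\Delta_k$ has coefficient $\leq1$ at $\eta$. Therefore the $D_i$ through $\eta$ have a common coefficient $1-\frac1c$, and the sum $\mu$ of their multiplicities at $\eta$ satisfies either $\mu=1$ or $\mu=c=2$. Let $\theta$ generate $\omega_{X_k}$ at $\eta$, and put
\[
u=z^{-\mu(c-1)}\theta^{c},\qquad v=z^{\mu}\theta^{-1}.
\]
If $j=qc-l$ with $0\leq l<c$, then $\fl{j(1-\frac1c)}=q(c-1)-l$, so $u^qv^l$ generates $\cC_j/\m\cC_j$. Thus, over $\cO_\eta$, the scheme $W$ is the spectrum of
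\[
\cO_\eta[u,v]\big/\bigl(u^{N/c}-\epsilon,\ uv^c-z^\mu\bigr)\qquad\text{for some unit $\epsilon\in\cO_\eta$.}
\]
The first equation defines an \'etale extension. The second gives regular points if $\mu=1$ and nodes if $\mu=c=2$. In both cases, by adjunction, $\omega_W$ is generated by $v^{1-c}\rho^*\theta$. The $c$th power of this generator is a unit times $\rho^*(z^{-\mu(c-1)}\theta^c)$, which proves \eqref{crepant}.

Log canonicity is preserved by finite crepant pull-back \cite[5.20]{KM98}. Applying this to the normalizations shows that $(W,E)$ is slc, and we conclude by \ref{f:slc}.
\end{proof}

\begin{prop}\label{artin}
If $A$ is Artinian, then $\Gamma(M_m)\to\Gamma(M_m/\m M_m)$ is surjective for every $m\in\Z$.
\end{prop}

\begin{proof}
We first prove this for the twist $M:=M_m\otimes L^{1-m}$. For $a$ as in \ref{h:coef},
\[
\fl{ma}+\fl{(1-m)a}=\fl a.
\]
This is clear for $a=1$, and for $a=1-\frac1c$ it is the identity $\lceil m/c\rceil=\fl{(m-1)/c}+1$. Consequently $M^\dagger=\cC_{1-m}(-D)$, which is a direct summand of $\cJ$. So the map
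\[
G:=\Gamma(M^\dagger)\longrightarrow\wt G:=\Gamma(M^\dagger/\m M^\dagger)
\]
is a direct summand of $J\to\wt J$.

To check \ref{db:2}, let $\p\subset P$ be a prime of height $\leq2$ and put $F:=\Gamma(M)$. Then $\p\notin\pi(Z)$ by \ref{h:codim}, and on $U$ we have $\iota_*M=F_m\otimes L^{1-m}$. So \ref{h:F} shows that $F_\p$ is flat over $A$, with reduction $\Gamma(M/\m M)_\p$. By \eqref{dual} this reduction is reflexive over $R_\p$, a regular local ring of dimension $\leq2$, hence it is free. Therefore $F_\p$ is free over $P_\p$. Using \eqref{dual} with $M$ and $M^\dagger$ interchanged, we have $G=\Hom_P(F,P)$ and $\wt G=\Hom_P(F,R)$. Thus $G_\p$ is free and $G_\p/\m G_\p=\wt G_\p$.

Together with Lemma~\ref{coverDB}, this shows that Theorem~\ref{db} applies. By \eqref{dual}, it says that $\Gamma(M)\to\Gamma(M/\m M)$ is surjective.

For $m=0$ we have $M=L|_{X^\circ}$. So the nowhere vanishing section of $L/\m L$ lifts over $X^\circ$, and $L|_{X^\circ}$ is trivial. Hence $M\simeq M_m$ for every $m$.
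\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Return to the local ring $A$ and the point $s$ of (\ref{proj}), and put $G=\Gamma(M_m^\dagger)$. Proposition~\ref{artin}, applied over each $A/\m^r$, and \eqref{dual} show that the maps
\[
\Hom_P(G,P/\m^rP)\to\Hom_P(G,P/\m P)
\]
are surjective. By Lemma~\ref{flat} and \eqref{dual}, $\Gamma(M_m)_s$ is flat over $A$, with reduction $\Gamma(M_m/\m M_m)_s$. In other words, at the points over $s$, the sheaf $F_m$ is flat and compatible with restriction to the fiber. As $s$ was arbitrary, \ref{c:F} follows from \ref{r:hartogs}.

Finally, $F_0=\iota_*\cO_{X^\circ}$ equals $\cO_X$: on $U$ by \ref{r:hartogs}, and then on $X$ by \ref{h:depth}. So the case $m=0$ of \ref{c:F} says that $X$ is flat over $B$ and that $X_b=\wt X_b$ for every $b$. In view of \ref{r:demi}, this proves \ref{c:flat} and \ref{c:slc}.
\end{proof}

\section{Weaker stability conditions}

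The proof treats the sheaves $F_m$ one at a time. It therefore also applies to families that, in codimension $2$, are only known to have a $\Q$-Cartier log canonical class.

\begin{cor}
In Theorem~\ref{main}, replace \ref{h:F} by the assumption that $F_{N_0}|_U$ is invertible for some $N_0>0$ with all $N_0a_i\in\Z$. Then \ref{c:flat} and \ref{c:slc} still hold. Moreover, for any given $m$, if $F_m|_U$ is flat over $B$ and compatible with base change, then so is $F_m$.
\end{cor}

\begin{proof}
To treat $F_m$, we used \ref{h:F} only for the indices $m$, $0$ and $N$, and we may choose $N$ to be a multiple of $N_0$. The sheaves $F_0|_U$ and $F_N|_U$ are then invertible, so they satisfy \ref{h:F} by \ref{h:U} and \ref{r:hartogs}.
\end{proof}

\end{document}
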